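# THE REGULARITY OF FISHER'S INFORMATION ALONG THE HEAT FLOW

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how smoothly the Fisher information of $X+W_t$ depends on $t$, where $W$ is a Brownian motion and $X$ an arbitrary independent variable. Equivalently, we determine the regularity of the minimum mean-square error as a function of the signal-to-noise ratio. These functions can be nowhere analytic, however light the tails of an unbounded $X$ are required to be. Their largest possible $n$th derivative is $(n!)^2\pi^{-n+o(n)}$. Below this threshold every function occurs on a compact interval, up to an affine normalization.

*AMS subject classifications.* Primary 94A17, 62B10; secondary 26E10, 60J65.

*Key words and phrases.* Fisher information, heat flow, minimum mean-square error, analyticity, Gevrey class.

## 1. Introduction.

The Fisher information of a variable observed in Gaussian noise plays a central part in entropy inequalities [see e.g., Stam (1959) and Costa (1985)], in the central limit theorem [see Barron (1986)], in kinetic theory [see McKean (1966)] and in decision theory [see Brown (1971)]. After a change of variables it becomes the minimum mean-square error (MMSE), which is twice the derivative of the mutual information of the Gaussian channel [see Guo, Shamai and Verdú (2005)]. In all these uses the object of interest is a whole curve, indexed by the noise level.

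The basic regularity results for this curve are due to Guo, Wu, Shamai and Verdú (2011), Propositions 7 and 8. They prove that it is infinitely differentiable for every input. They also prove that it is real analytic, and so can be recovered from its derivatives at one point, under lower bounds on the complexified output density. They check these bounds for finite-alphabet, exponential and Gaussian inputs. This leaves open whether the curve is analytic for every input and, if it is not, what its true regularity is.

Later work has not, to our knowledge, answered either question. Ledoux (2016) and Mansanarez, Poly and Swan (2024) describe the algebraic structure of the derivatives. Zhang (2026) treats the endpoint of zero signal-to-noise ratio, where analyticity characterizes Gaussian inputs. The complete monotonicity conjecture of Cheng and Geng (2015) would have implied analyticity at every positive noise level. Gu and Sellke (2026) refuted it by finding a fifth derivative of the entropy with the wrong sign [see also Zou, Fan, Gao and Wang (2026)], but a wrong sign is compatible with analyticity.

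The difficulty is that the derivatives are sums of many terms which nearly cancel. We avoid these sums by using an idea from the study by Aït-Sahalia and Jacod (2004) of discretely sampled Lévy processes. They split a density into separated bumps, bound its information by the sum of the informations of the bumps, and show that the bound is asymptotically attained (proof of their Theorem 5). They also show that a rare component matters where it overtakes the Gaussian tail (proof of their Theorem 7). We apply the second observation to a rare atom lying between two heavy ones, which produces a very abrupt feature in the information curve. We then use the first observation to add up many such features.

Both questions receive an answer. Boundedness of the input implies analyticity, and no weaker tail condition does. The exact regularity class is the Gevrey class of order $2$, with the constant $1/\pi$. Any function which is smoother than this can be reproduced exactly, after an affine normalization, on a given compact range of noise levels.

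Section 2 fixes the notation. Section 3 treats bounded inputs, and Section 4 arbitrary ones. Section 5 constructs inputs with a prescribed information curve. Section 6 collects the proofs.

## 2. Setup.

Let $X$ be a real variable with law $\mu$, and $W$ an independent standard Brownian motion. No moment of $X$ is assumed. We use three equivalent parameters,
$$
t>0,\qquad s=1/t,\qquad u=\log s .
$$
With $\varphi_s(y)=\sqrt{s/2\pi}\,e^{-sy^2/2}$, the density of $X+W_t$ is $f=\mu*\varphi_s$. Its Fisher information and the MMSE are
$$
\mathcal J(t)=\int\frac{f'(y)^2}{f(y)}\,dy,\qquad m(s)=\mathbb E\big(X-\mathbb E(X\mid X+W_t)\big)^2 .
$$
By Brown's identity they are two forms of the same function,
$$
\mathcal E(u):=s\,m(s)=1-t\,\mathcal J(t)\in[0,1]. \tag{1}
$$
We add the index $X$ or $\mu$ when needed. The function $\mathcal E$ is unchanged when $X$ is translated or reflected, and
$$
\mathcal E_{aX}(u)=\mathcal E_X(u+2\log a),\qquad a>0. \tag{2}
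$$

We extend $m$ and $\mathcal E$ to finite measures by homogeneity. Thus, if $|\mu|$ is the total mass,
$$
\mathcal E_\mu(u)=|\mu|-\frac1s\int\frac{f'^2}{f}\,dy=|\mu|-2s\,\partial_s\int f\log f\,dy . \tag{3}
$$
The second equality is de Bruijn's identity, which we use only for finitely supported $\mu$.

When $\mu$ has compact support, the substitution $z=sy$ gives
$$
m_\mu(s)=\int x^2\mu(dx)-\int\gamma_s(z)\,\frac{(\partial_zM(s,z))^2}{M(s,z)}\,dz, \tag{4}
$$
where
$$
\gamma_s(z)=\frac{e^{-z^2/2s}}{\sqrt{2\pi s}},\qquad M(s,z)=\int e^{zx-sx^2/2}\mu(dx).
$$
Finally, we write $\widehat{\mathcal E}(\xi)=\int e^{i\xi u}\mathcal E(u)\,du$ whenever $\mathcal E$ is integrable.

## 3. The baseline case: a bounded input.

The positive part of the next statement is elementary. We record it because its constant explains everything that follows.

**Theorem 1.** *If $X$ takes its values in an interval of length $2R$, then $m$ extends holomorphically to*
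$$
\{\operatorname{Re}s>0,\ |\operatorname{Im}s|<2\pi/R^2\}.
$$
*The constant $2\pi$ cannot be increased.*

Here is the heuristic picture. Give the points $-R,0,R$ masses proportional to $1,\,2e^{-R^2/2},\,1$. Near the origin, the central atom overtakes the Gaussian tails of its neighbours as $s$ passes through $1$. This creates singularities at $1\pm2\pi i/R^2$, with a weight of about $e^{-R^2/2}$. Their contribution to the $n$th derivative at $s=1$ is roughly
$$
n!\,\Big(\frac{R^2}{2\pi}\Big)^ne^{-R^2/2}.
$$
This is largest when $R^2=2n$, and it is then about $(n!)^2\pi^{-n}$.

## 4. The general case.

### 4.1. Failure of analyticity.

Let $(\varepsilon_j)_{j\ge1}$ be any summable sequence of positive numbers. With each point $x$ of the compact space $\prod_j[0,\varepsilon_j]$ we associate the integer-valued input whose law is proportional to $\delta_0+\sum_jx_j\delta_j$.

**Theorem 2.** *For all $x$ in a dense $G_\delta$ subset of $\prod_j[0,\varepsilon_j]$, the functions $m$ and $\mathcal J$ are real analytic at no point of $(0,\infty)$.*

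The $\varepsilon_j$ may decrease as fast as we please. So no upper bound on the tails that allows an unbounded support can imply analyticity. In particular, the side conditions of Guo et al. (2011) cannot be dropped for sub-Gaussian inputs.

Smoothness of the law does not help either. Adding an independent Gaussian variable to $X$ only translates $\mathcal J$, and it makes the density positive and analytic.

### 4.2. The growth of the derivatives.

**Theorem 3.** *a) For every $\theta>1/\pi$ there is a constant $C_\theta$ such that, for all inputs, all $n\ge0$ and all $s=1/t=e^u$,*
$$
s^{n+1}|m^{(n)}(s)|+t^{n+1}|\mathcal J^{(n)}(t)|+|\mathcal E^{(n)}(u)|\le C_\theta\,\theta^n(n!)^2 . \tag{5}
$$

*b) For every $t>0$ and either choice of sign,*
$$
\lim_{n\to\infty}\Big(\frac1{(n!)^2}\sup_X\ \pm\,t^{n+1}\mathcal J_X^{(n)}(t)\Big)^{1/n}=\frac1\pi . \tag{6}
$$
*The same holds for $s^{n+1}m_X^{(n)}(s)$. Both limits are unchanged if $X$ is restricted to take at most three values.*

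Part (b) measures how badly complete monotonicity fails. If $\mathcal J$ were completely monotone, Bernstein's theorem and the bound $\mathcal J(t)\le 1/t$ would give
$$
0\le(-1)^nt^{n+1}\mathcal J^{(n)}(t)\le2^{n+1}n!.
$$
In fact this quantity reaches the size $(n!)^2\pi^{-n+o(n)}$ in both directions.

## 5. Prescribing the information on an interval.

Our last result is a converse to (5). Let $K$ be a compact interval and $O$ a bounded open interval containing $K$. For $g\in C^\infty(O)$ set
$$
\|g\|_\theta=\sup_{n\ge0}\ \sup_{u\in O}\ \frac{|g^{(n)}(u)|}{\theta^n(n!)^2}.
$$

**Theorem 4.** *Let $0<\theta<1/\pi$. There are constants $c_0>0$ and $\varepsilon>0$ with the following property. For every real $g$ with $\|g\|_\theta\le1$, there is a symmetric discrete input $X$ such that $\mathbb E\exp(|X|^{1/11})<\infty$ and*
$$
\mathcal E_X(u)=c_0+\varepsilon g(u)\qquad\text{for all }u\in K. \tag{7}
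$$

We note three consequences.

1. Restrict all the curves $\mathcal E_X$ to $K$ and take their linear span. It contains every $g$ with $\|g\|_\theta<\infty$ for some $\theta<1/\pi$. By (5), each of its elements has finite norm for every $\theta>1/\pi$. We do not decide what happens at $\theta=1/\pi$ itself.

2. Let $F$ be any closed subset of $K$. There is a $g\ge0$ with $\|g\|_\theta\le1$ whose zeros in $K$ are exactly $F$: add up small Gevrey bump functions of order $3/2$. Comparing $g$ with $0$ gives two inputs, with moments of all orders, whose curves agree in $K$ exactly on $F$. So the values of the MMSE on one interval need not determine its values on an adjacent one.

3. For the same reason, the equation $s\,m(s)=c_0$ can have any closed set as its set of solutions in a given compact range. This is the fixed point equation of noiseless Bayesian message passing at sampling ratio $c_0$ [see Donoho, Maleki and Montanari (2009) for state evolution].

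## 6. Proofs.

Below, $C$ and $c$ are positive constants whose values may vary.

### 6.1. Preliminaries about separated bumps.

The first lemma makes the additivity argument of Aït-Sahalia and Jacod (2004) quantitative. Its lower bound is the known concavity of the MMSE in the input law. For continuity properties in general, see Wu and Verdú (2012).

**Lemma 1.** *Let $\mu$ be a finite sum of finite measures $\mu_i$, and put $f_i=\mu_i*\varphi_s$. Then*
$$
0\le\mathcal E_\mu(u)-\sum_i\mathcal E_{\mu_i}(u)\le5\Big(|\mu|\int(f-\max_if_i)\,dy\Big)^{1/2}. \tag{8}
$$
*If the supports of the $\mu_i$ are at mutual distances at least $L$, the right side is at most $5|\mu|e^{-sL^2/16}$. Moreover, $\mu\mapsto\mathcal E_\mu(u)$ is continuous in total variation.*

*Proof.* By (2) we may take $s=1$. Put $\ell_i=f_i'/f_i$. The middle term of (8) equals
$$
\int\sum_{i<j}\frac{f_if_j}{f}(\ell_i-\ell_j)^2\,dy\ \le\ 2\sum_i\int\ell_i^2f_i\Big(1-\frac{f_i}f\Big)dy .
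$$
Since $-\ell_i$ is a conditional expectation of a standard normal variable, $\int\ell_i^4f_i\le3|\mu_i|$. Also
$$
\sum_if_i(1-f_i/f)^2\le f-\sum_if_i^2/f\le2(f-\max_if_i).
$$
The Cauchy–Schwarz inequality gives (8), because $2\sqrt6<5$.

If the supports are separated, each $y$ is at distance less than $L/2$ from at most one of them. Hence
$$
\int(f-\max_if_i)\le|\mu|\,\mathbb P(|W_1|\ge L/2)\le|\mu|e^{-L^2/8}.
$$

Finally, if $\nu\le\mu$, then (8) yields
$$
0\le\mathcal E_\mu-\mathcal E_\nu\le|\mu-\nu|+5(|\mu|\,|\mu-\nu|)^{1/2}.
$$
Two arbitrary measures are compared through their minimum. ∎

In particular, a probability carried by $\{-1,0,1\}$ has variance at most $1$ and atoms at mutual distances at least $1$. So it satisfies
$$
0\le\mathcal E(u)\le\min\big(e^u,\ 5e^{-e^u/16}\big)\le Ce^{-|u|}. \tag{9}
$$

We shall use the following case of the two-constants theorem. Let $g$ be holomorphic and bounded by $B$ in a disc centred on the real axis, and suppose $|g|\le\delta\le B$ on the real diameter. Then
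$$
|g|\le B^{2/3}\delta^{1/3}\quad\text{on the concentric disc of half the radius.} \tag{10}
$$
Indeed, at such points the harmonic measure of the diameter, in either half-disc, is at least $1-\frac4\pi\arctan\frac12>\frac13$.

**Lemma 2.** *Let $N\ge3$. Let $\mu$ be finitely supported, with $|\mu|\le1$ and all atoms of mass at least $e^{-N}$. Then $\mathcal E_\mu$ extends holomorphically to $|\operatorname{Im}u|<1/N$, where it is bounded by $Ce^N$. If $\mu$ is a probability carried by $\{-1,0,1\}$, then also*
$$
|\mathcal E_\mu(u)|\le Ce^{N-|\operatorname{Re}u|/3}\qquad\text{for }|\operatorname{Im}u|\le1/(2N). \tag{11}
$$
*The constants are absolute.*

*Proof.* Write $\mu=\sum p_j\delta_{x_j}$, let $d$ be the distance from $y$ to the support, and put $q_j=((y-x_j)^2-d^2)/2$. Then
$$
f(y)=\sqrt{s/2\pi}\;e^{-sd^2/2}\sum_jp_je^{-sq_j},
$$
where all $q_j\ge0$ and one of them is $0$.

Let $|\arg s|<1/N$. The number $e^{-sq_j}$ has a negative real part only if $|\operatorname{Im}s|\,q_j>\pi/2$. In that case $q_j\operatorname{Re}s>\frac\pi2\cot(1/N)\ge N+1$. So the sum has real part at least $e^{-N}-e^{-N-1}$.

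Applying the Cauchy–Schwarz inequality to $f'$ now gives
$$
\Big|\frac{f'^2}{sf}\Big|\le Ce^N|s|^{3/2}\sum_jp_j(y-x_j)^2e^{-(y-x_j)^2\operatorname{Re}s/2}.
$$
Integration in $y$ proves the first claim. Then (11) follows from (9) and (10). ∎

### 6.2. Two properties of a rare central atom.

**Lemma 3.** *For every $\beta>2\sqrt\pi$ there is $c>0$ with the following property. For each $\xi\ge0$, some probability $\kappa$ carried by $\{-1,0,1\}$ has all its nonzero masses at least $ce^{-16\sqrt\xi}$ and satisfies*
$$
|\widehat{\mathcal E}_\kappa(\xi)|\ge ce^{-\beta\sqrt\xi}.
$$

*Proof.* a) We first treat bounded $\xi$. For $\nu_p=\delta_0+p\delta_1$ we have
$$
m_{\nu_p}(s)=\int\frac{p\,\varphi_s(y)\varphi_s(y-1)}{\varphi_s(y)+p\,\varphi_s(y-1)}\,dy .
$$
Therefore
$$
\int_0^\infty p^{-3/2}m_{\nu_p}(s)\,dp=\pi\int\sqrt{\varphi_s(y)\varphi_s(y-1)}\,dy=\pi e^{-s/8}.
$$
It follows that
$$
\int_0^\infty p^{-3/2}\widehat{\mathcal E}_{\nu_p}(\xi)\,dp=\pi\,8^{1+i\xi}\,\Gamma(1+i\xi)\ne0 .
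$$
So for every $\xi$ some two-point law has a nonzero transform at $\xi$. Continuity and compactness settle any bounded range of $\xi$.

b) We next derive a Mellin–Barnes formula. Let $\Phi(x)=x\log x$ and
$$
\Psi(x_1,x_2,x_3)=\sum_{S\subset\{1,2,3\}}(-1)^{3-|S|}\,\Phi\Big(\sum_{i\in S}x_i\Big).
$$
Integrating $\Phi'''(x)=-\int_0^\infty re^{-rx}dr$ three times gives
$$
\Psi=\int_0^\infty\prod_{i=1}^3(e^{-rx_i}-1)\,\frac{dr}{r^2}.
$$
For $0<\operatorname{Re}a<1$ we have $\int_0^\infty(e^{-x}-1)x^{-1-a}dx=\Gamma(-a)$. Use the inverse of this formula for the first and third factors, and the formula itself for the integral in $r$. We obtain
$$
\Psi=\frac1{4\pi^2}\iint\prod_{i=1}^3\Gamma(-a_i)\,x_i^{a_i}\;dk\,d\tau . \tag{12}
$$
Here $\alpha\in(0,1)$ is arbitrary, and
$$
\eta=\alpha+i\tau,\qquad a_1=\frac\eta2+ik,\qquad a_2=1-\eta,\qquad a_3=\frac\eta2-ik .
$$

Take $x_1=p\varphi_s(y+1)$, $x_2=\varphi_s(y)$ and $x_3=p\varphi_s(y-1)$. A Gaussian integral gives
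$$
\int\prod_ix_i^{a_i}\,dy=p^\eta e^{-s\lambda},\qquad\lambda=\frac\eta2+2k^2 .
$$
Let $U_p$ be the function $\mathcal E$ of the measure $p\delta_{-1}+\delta_0+p\delta_1$, minus the functions $\mathcal E$ of its three restrictions to two points. By (3), $U_p=-2s\,\partial_s\int\Psi\,dy$. Hence
$$
\widehat U_p(\xi)=\frac1{2\pi}\int p^\eta\,\mathcal K(\eta)\,d\tau, \tag{13}
$$
where
$$
\mathcal K(\eta)=\frac{\Gamma(1+i\xi)\,\Gamma(\eta-1)}\pi\int\Gamma\Big(-\frac\eta2-ik\Big)\Gamma\Big(-\frac\eta2+ik\Big)\lambda^{-i\xi}\,dk .
$$
All interchanges are justified by the exponential decay of the gamma factors and by $\operatorname{Re}\lambda\ge\alpha/2$.

c) We now fix $\alpha$ and let $\xi\to\infty$. Stirling's formula gives
$$
\int\Big|\Gamma\Big(-\frac\eta2-ik\Big)\Gamma\Big(-\frac\eta2+ik\Big)\Big|\,dk\le C(1+|\tau|)e^{-\pi|\tau|/2}. \tag{14}
$$
Also $|\lambda^{-i\xi}|=e^{\xi\arg\lambda}$ and $|\arg\lambda|\le|\arg\eta|$. Therefore
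$$
|\mathcal K(\eta)|\le C\sqrt\xi\,(1+|\tau|)\exp\Big(-\pi|\tau|-\xi\arctan\frac\alpha{|\tau|}\Big).
$$
For $|\tau|\ge\xi^{1/3}$ the exponent is at most $1-\pi|\tau|-\alpha\xi/|\tau|\le1-2\sqrt{\pi\alpha\xi}$. For smaller $|\tau|$ it is at most $-c\xi^{2/3}$, and the range $|\tau|\ge\xi$ is negligible. So (13) yields, uniformly in $p>0$,
$$
|\widehat U_p(\xi)|\le p^\alpha\exp\big(-2\sqrt{\pi\alpha\xi}+o(\sqrt\xi)\big). \tag{15}
$$

For a matching lower bound on $\mathcal K$, take $\tau=\sqrt{\alpha\xi/\pi}$. Uniformly for $|k|\le\xi^{-1/5}$,
$$
\lambda^{-i\xi}=(\eta/2)^{-i\xi}\exp\big(-4\xi k^2/\tau+o(1)\big),
$$
and the product of the two gamma factors is $\Gamma(-\eta/2)^2(1+o(1))$. This range of $k$ thus contributes
$$
\Gamma(-\eta/2)^2\,(\eta/2)^{-i\xi}\sqrt{\frac{\pi\tau}{4\xi}}\;(1+o(1))
$$
to the integral.

Since $|\lambda^{-i\xi}|$ decreases in $|k|$, it is at most $|(\eta/2)^{-i\xi}|\,e^{-c\xi^{1/10}}$ for all other $k$. By (14), their contribution is negligible. Stirling's formula then gives, at this value of $\tau$,
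$$
|\mathcal K(\eta)|=\exp\big(-2\sqrt{\pi\alpha\xi}+o(\sqrt\xi)\big). \tag{16}
$$

d) Fix $\alpha\in(1/2,1)$. By (15), used with exponents on both sides of $\alpha$, we may invert (13):
$$
\mathcal K(\eta)=\int_0^\infty p^{-1-\eta}\,\widehat U_p(\xi)\,dp .
$$
The range $p\le1$ is negligible compared with (16), by (15) with an exponent in $(\alpha,1)$. The range $p\ge e^{16\sqrt\xi}$ contributes $O(e^{-4\sqrt\xi})$, by (15) with the exponent $1/4$. This is also negligible, because $4>2\sqrt\pi$. So some $p\in[1,e^{16\sqrt\xi}]$ satisfies
$$
|\widehat U_p(\xi)|\ge p^\alpha\exp\big(-2\sqrt{\pi\xi}+o(\sqrt\xi)\big).
$$

The function $U_p$ is a combination of four functions $\mathcal E_\kappa$. Its coefficients have total modulus at most $9p$, and the nonzero masses of each $\kappa$ are at least $1/(3p)$. One of these $\kappa$ therefore satisfies
$$
|\widehat{\mathcal E}_\kappa(\xi)|\ge\exp\Big(-\big(2\sqrt\pi+16(1-\alpha)+o(1)\big)\sqrt\xi\Big).
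$$
It remains to choose $\alpha$ close to $1$. ∎

The next lemma finds a singularity by letting two zeros of $M$ pinch the contour in (4). The mechanism is the classical one of Yang and Lee (1952).

**Lemma 4.** *Let $\mu$ be a finite measure on $\{0,\dots,q\}$ with $\mu(\{q\})>0$. Let $\sigma>0$ and $2\pi<A\le8$. For every large integer $L$ there are arbitrarily small $\epsilon_1,\epsilon_2>0$ such that, for*
$$
\nu=\mu+\epsilon_1\delta_{q+L}+\epsilon_2\delta_{q+2L},
$$
*the function $m_\nu$ does not agree near $\sigma$ with any function holomorphic in the disc $|s-\sigma|<A/L^2$.*

*Proof.* Take $L^2\ge\max(4q^2,16/\sigma)$, and put $p_j=\mu(\{q-j\})$. Translate $\nu$ so that its two new atoms are at $0$ and $L$. For a large parameter $z_0$, set
$$
\epsilon_1=2p_0e^{-Lz_0-\sigma L^2/2},\qquad\epsilon_2=p_0e^{-2Lz_0}.
$$
All $o(1)$ terms below refer to $z_0\to\infty$. In the variables $x=L(z-z_0)$ and $\omega=L^2(s-\sigma)/2$, we have $M=2p_0e^{-Lz_0-sL^2/2}\,G$, where
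$$
G=\cosh x+e^\omega+\tfrac12e^{-x}r,\qquad r=\sum_{j=1}^q\frac{p_j}{p_0}\,e^{-jz-s(jL+j^2/2)} .
$$
Note that $r=o(1)$ uniformly for $\operatorname{Re}z\ge z_0/3$ and $s$ in the disc.

a) We isolate the part of (4) that matters. Write the integral over $z\le z_0/2$ as the sum of two integrals. The first is along $z=y-L(s-\sigma)$, $y\le z_0/2$. The second is along the segment from $z_0/2-L(s-\sigma)$ to $z_0/2$. For real $s$ this changes nothing.

On both paths,
$$
2e^xG=1+r+2e^{x+\omega}+e^{2x}=1+r+o(1).
$$
On the first path every term of $r$ has an argument of modulus at most $|\operatorname{Im}s|\,q^2/2\le1$. On the second, $r=o(1)$. Thus on both paths $|M|$ is at least a constant times the sum of the moduli of its terms. It follows that $|(\partial_zM)^2/M|\le Ce^{C|z|}$, and both integrals are holomorphic in the whole disc.

For real $z\ge z_0/2$ we have $G=\cosh x+e^\omega+o(1)\cosh x$. On the convex set
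$$
\mathcal U=\{|\omega|<A/2,\ |\operatorname{Re}\omega|<1/20\}
$$
we have $|e^\omega|<1.1<\cosh(1/2)$. So the part of this integral with $|x|\ge1/2$ is holomorphic in $\mathcal U$.

If $m_\nu$ had the stated extension, then
$$
\int_{-1/2}^{1/2}\gamma_s(z)\,\frac{(\partial_xG)^2}G\,dx \tag{17}
$$
would therefore extend from real $\omega$ near $0$ to a holomorphic function on $\mathcal U$.

b) We put (17) in normal form. For complex $|x|\le2$ we have $G=\cosh x+e^\omega+o(1)$. By Rouché's theorem $G$ has a single critical point $x_c(\omega)$ there, which is holomorphic in $\omega$ and is $o(1)$. Put
$$
\rho(\omega)=G(x_c,\omega),\qquad v=(x-x_c)\sqrt{\frac{G-\rho}{(x-x_c)^2}} .
$$
Then, for $|x|\le1$,
$$
G=\rho+v^2,\qquad\rho=1+e^\omega+o(1),\qquad v=\sqrt2\sinh(x/2)+o(1).
$$

Use $v$ as the variable of integration, and put $v_1=\sqrt2\sinh(1/4)$. The new endpoints are $\pm v_1+o(1)$, and $\rho+v^2$ does not vanish near them when $\omega\in\mathcal U$. So, up to a function holomorphic in $\mathcal U$, the integral (17) equals
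$$
H(\omega)=\int_{-v_1}^{v_1}\frac{v^2\,h(v,\omega)}{\rho(\omega)+v^2}\,dv,\qquad h=4\gamma_s(z)\,\partial_xv .
$$
The function $h$ is holomorphic and has no zeros.

c) Fix a large $z_0$. The function $\rho$ has a simple zero $\omega_*\in\mathcal U$ close to $i\pi$. There is a path in $\mathcal U$ from $0$ to $\omega_*$ along which $\operatorname{Re}\rho>0$, except at its end. To construct it, follow the imaginary axis up to $i(\pi-\delta)$, for a small $\delta$ chosen before $z_0$. Then follow the local preimage under $\rho$ of the segment from $\rho(i(\pi-\delta))$ to $0$.

The integral $H$ is holomorphic along this path, so it coincides there with its supposed extension. But $\int_{\mathbb R}v^2(\rho+v^2)^{-2}dv=\pi/(2\sqrt\rho)$. Rescaling $v$ and using dominated convergence, we get
$$
H'(\omega)\sim-\frac{\pi\,\rho'(\omega_*)\,h(0,\omega_*)}{2\sqrt{\rho(\omega)}}\qquad\text{as }\omega\to\omega_* .
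$$
This is unbounded, which is a contradiction. ∎

### 6.3. Proof of Theorem 1.

We may assume $|X|\le R$. For real $z$, the arguments of the numbers $e^{zx-sx^2/2}$, $|x|\le R$, lie in an interval of length $|\operatorname{Im}s|R^2/2<\pi$. Hence $|M(s,z)|\ge c\,M(\operatorname{Re}s,z)$, locally uniformly in $s$. Moreover,
$$
|\partial_zM(s,z)|\le R\,M(\operatorname{Re}s,z)\le Re^{R|z|}.
$$
So (4) is holomorphic in the stated region. The optimality of $2\pi$ is Lemma 4 with $q=0$. ∎

### 6.4. Proof of Theorem 2.

We use a category argument, as Morgenstern (1954) did for smooth functions. By homogeneity we may work with the measures $\delta_0+\sum x_j\delta_j$.

Let $I\subset(0,\infty)$ be a nondegenerate compact interval with rational endpoints, and let $B\ge1$ be an integer. Denote by $\mathcal A(I,B)$ the set of $x$ such that $|m^{(n)}|\le B^{n+1}n!$ on $I$ for all $n$. If $m$ is analytic somewhere, then $x$ belongs to one of these countably many sets.

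Each $\mathcal A(I,B)$ is closed. Indeed, $m(s)$ is continuous in $x$ by Lemma 1, and the bounds pass to the limit by the Arzelà–Ascoli theorem.

Each $\mathcal A(I,B)$ also has empty interior. A basic open set restricts finitely many coordinates, and it contains a point with finitely many nonzero coordinates. Apply Lemma 4 to the corresponding measure, with $\sigma$ the centre of $I$ and $A=8$. Take $L$ so large that $8/L^2<1/B$ and that the coordinates $q+L$ and $q+2L$ are unrestricted. For small $\epsilon_1,\epsilon_2$ the new point still lies in the open set. It is not in $\mathcal A(I,B)$, since otherwise $m$ would extend to the disc $|s-\sigma|<1/B$.

Baire's theorem gives the result for $m$, and (1) transfers it to $\mathcal J$. ∎

### 6.5. Proof of Theorem 3.

a) We have $m(s)=1/s-\int\psi(s,y)\,dy$, where $\psi=f'^2/(s^2f)$. Fix $y$, and let $\mathbb E_y$ denote expectation given $X+W_1=y$. Put
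$$
Z=y-X,\qquad Q=Z^2/2,\qquad L_j(h)=\mathbb E_y(Z^je^{-hQ}).
$$
Then, for $|h|<1$,
$$
\psi(1+h,y)=\sqrt{1+h}\;(\mu*\varphi_1)(y)\,\frac{L_1(h)^2}{L_0(h)}. \tag{18}
$$

Fix $\epsilon\in(0,1)$. We claim that the $n$th Taylor coefficient of $L_1^2/L_0$ at $0$ has modulus at most
$$
C_\epsilon\,(\pi-\epsilon)^{-n}\,\mathbb E_y(Q^{n+1}). \tag{19}
$$
We may assume $\mathbb E_y(Q)>0$. Define $b$ by $b^{n+1}=B\,\mathbb E_y(Q^{n+1})$, where $B\ge2$ will depend only on $\epsilon$.

On the event $\{Q>b\}$, replace $e^{-hQ}$ in $L_0$ and $L_1$ by its Taylor polynomial of degree $n$ in $h$. This does not change the coefficient in question. For $|h|\le(\pi-\epsilon)/b$, the polynomial is bounded on that event by $e^\pi(Q/b)^n$. So the event contributes at most $e^\pi/B$ to the modified $L_0$, and at most $e^\pi\sqrt{2b}$ to the modified $L_1$.

On $\{Q\le b\}$, which has probability at least $1/2$, the numbers $e^{-hQ}$ have moduli in $[e^{-\pi},e^\pi]$. Their arguments lie in an interval of length $\pi-\epsilon$. So this event contributes a term of modulus at least $\frac12e^{-\pi}\sin(\epsilon/2)$ to $L_0$, and at most $e^\pi\sqrt{2b}$ to $L_1$.

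For large $B$, the modified quotient is therefore holomorphic and bounded by $C_\epsilon b$ on the disc $|h|\le(\pi-\epsilon)/b$. Cauchy's inequality gives (19).

Unconditionally, $Q$ has the law of $W_1^2/2$, so $\mathbb E(Q^{n+1})\le(n+1)!$. The Taylor coefficients of $\sqrt{1+h}$ are bounded by $1$. Integrating (18) and (19) in $y$, and then using the scaling (2), we get for every $\theta>1/\pi$
$$
\int|\partial_s^n\psi(s,y)|\,dy\le C_\theta\,s^{-n-1}\theta^n(n!)^2 .
$$
These bounds are locally uniform in $s$, so Fubini's theorem justifies differentiation under the integral. This proves (5) for $m$.

For the other two terms, put $P_n(x)=(x-1)\cdots(x-n)$. From (1),
$$
s^{n+1}m^{(n)}=P_n(\partial_u)\mathcal E,\qquad t^{n+1}\mathcal J^{(n)}=(-1)^nn!-P_n(-\partial_u)\mathcal E . \tag{20}
$$
Vandermonde's identity gives
$$
(-1)^nP_n(-x)=\sum_{j=0}^n\binom nj\frac{(n+1)!}{(j+1)!}\,P_j(x).
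$$
Likewise $x^n=\sum_jS(n+1,j+1)P_j(x)$, and the Stirling numbers $S(n+1,j+1)$ are at most the preceding coefficients, which are the Lah numbers. Finally,
$$
\sum_{j=0}^n\binom nj\frac{(n+1)!}{(j+1)!}\,\theta^j(j!)^2\le e^{1/\theta}\,\theta^n\,n!\,(n+1)! .
$$
Since $\theta>1/\pi$ is arbitrary, (5) follows.

b) Only the lower bound remains. Fix $\beta>2\sqrt\pi$, and take the law $\kappa$ of Lemma 3 for $\xi=n^2/\pi$. Let $D$ be either of the functions $P_n(\pm\partial_u)\mathcal E_\kappa$.

Lemma 2 applies with $N=O(n)$. Cauchy's inequalities and (11) then give
$$
|D(u)|\le\exp(Cn\log n-|u|/3),
$$
so the integral of $|D|$ outside $[-n^2,n^2]$ tends to $0$. Since $|P_n(\pm i\xi)|\ge\xi^n$,
$$
\int|D|\,du\ge\xi^n|\widehat{\mathcal E}_\kappa(\xi)|\ge c\Big(\frac{n^2}\pi\Big)^ne^{-\beta n/\sqrt\pi}=:\Omega_n .
$$
On the other hand, (9) gives
$$
\Big|\int D\,du\Big|=n!\int\mathcal E_\kappa\,du\le Cn!=o(\Omega_n).
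$$
So for large $n$, the positive and the negative part of $D$ each have integral at least $\Omega_n/3$ over $[-n^2,n^2]$. Each of them therefore reaches the value $\Omega_n/(6n^2)$.

By (2), a dilation of $\kappa$ moves the point where this happens to any given $u$. Stirling's formula gives
$$
\big(\Omega_n/(n!)^2\big)^{1/n}\to\pi^{-1}e^{2-\beta/\sqrt\pi}.
$$
We conclude by (20), letting $\beta$ decrease to $2\sqrt\pi$. ∎

### 6.6. Proof of Theorem 4.

We reproduce each Fourier mode of $g$ by a mixture of dilates of one law from Lemma 3, placed far apart. A fixed point argument then removes all the errors at once.

a) We begin with the Fourier expansion. Fix
$$
2\sqrt\pi<\beta<\beta'<2/\sqrt\theta .
$$
Choose a cutoff $\chi$ with compact support in $O$, equal to $1$ on $K$, and satisfying $|\chi^{(j)}|\le C^{j+1}(j!)^{3/2}$ [see Hörmander (1983), Chapter 1]. By Leibniz's rule,
$$
\|\chi g\|_\theta\le\|g\|_\theta\sum_jC^{j+1}\theta^{-j}(j!)^{-1/2}\le C\|g\|_\theta .
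$$
Choose $\omega>0$ such that $O$ is shorter than $2\pi/\omega$, and put $\xi_k=k\omega$. For real $g$ we then have, on $O$,
$$
\chi g=\sum_{k\ge0}\operatorname{Re}\big(\alpha_k(g)e^{-i\xi_ku}\big),\qquad|\alpha_k(g)|\le C\|g\|_\theta\,e^{-\beta'\sqrt{\xi_k}}. \tag{21}
$$
The bound comes from $n$ integrations by parts, with $n$ the integer part of $\sqrt{\xi_k/\theta}$.

Let $k_0$ be a large integer and $n_k=k+k_0$. From now on, constants depend neither on $k$ nor on $k_0$. We call a function *negligible at level $k$* if it has the following two properties:

- it is holomorphic and bounded by $e^{C\sqrt{n_k}}$ in the strip $|\operatorname{Im}u|<1/(C\sqrt{n_k})$;
- it is bounded by $Ce^{-n_k}$ at the real points within distance $1$ of $O$.

For such a function $r$, (10) and Cauchy's inequality give, on $O$,
$$
|r^{(n)}|\le e^{C\sqrt{n_k}-n_k/3}\,n!\,(C\sqrt{n_k})^n .
$$
Since $x^n\le n!\,\theta^ne^{x/\theta}$ for $x\ge0$, we obtain for large $k_0$
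$$
\|r\|_\theta\le e^{-n_k/4}. \tag{22}
$$

b) We now reproduce one mode. Let $\kappa_k$ be the law of Lemma 3 for $\xi_k$ and $\beta$, and write $\mathcal E_k=\mathcal E_{\kappa_k}$. Put
$$
h_k=n_k^{-2},\qquad\Lambda_k=h_k\mathbb Z\cap[-2\log n_k,\ n_k].
$$
For $\xi\in\{0,\xi_k\}$, define
$$
r_{k,\xi}(u)=h_k\sum_{v\in\Lambda_k}e^{-i\xi v}\mathcal E_k(u-v)-\widehat{\mathcal E}_k(\xi)e^{-i\xi u}.
$$

This function is negligible at level $k$. The bound in the strip follows from Lemma 2, with $N=C\sqrt{n_k}$, and from $\xi\le Cn_k$.

For the real bound, (9) shows that extending the sum to all of $h_k\mathbb Z$ changes it by at most $Ce^{-n_k}$. By Poisson's summation formula, what remains is bounded by
$$
\sum_{l\ne0}|\widehat{\mathcal E}_k(\xi+2\pi l/h_k)| .
$$
By (11) and a shift of contour, $|\widehat{\mathcal E}_k(\xi')|\le Ce^{N-|\xi'|/(2N)}$. Since $|\xi+2\pi l/h_k|\ge|l|\,n_k^2$, the last sum is also at most $Ce^{-n_k}$.

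c) Next we build the inputs. For $v\in\Lambda_k$, dilate $\kappa_k$ by the factor $e^{-v/2}\le n_k$. By (2), the curve of the dilate is $\mathcal E_k(\cdot-v)$.

Place translates of these dilates on the positive half-line, from left to right and in order of increasing $k$. Each one of level $k$ is separated by a gap of length $n_k$ from the previous one, or from the origin if it comes first. Let $\kappa_{k,v}$ be the average of the translate and its mirror image. There are at most $2n_k^3$ translates of level $k$, so they all lie in $[0,6n_k^5]$.

Let $\mathcal Z$ be the set of complex sequences $z=(z_k)_{k\ge0}$ with $|z_k|\le1/2$. It is convex, and compact for the product topology. Put $b_k=e^{-(\beta'-\beta)\sqrt{\xi_k}}$ and
$$
w_{k,v}(z)=k_0^{-2}h_kb_k\big(1+\operatorname{Re}(z_ke^{-i\xi_kv})\big).
$$
The weights of level $k$ add up to at most $3k_0^{-2}n_kb_k$. So the sum of all the weights is at most $C/k_0\le1/2$. Define
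$$
\mu^z=w_*(z)\,\delta_0+\sum_{k\ge0}\sum_{v\in\Lambda_k}w_{k,v}(z)\,\kappa_{k,v},
$$
where $w_*(z)$ makes the total mass equal to $1$.

This law is symmetric and discrete, and it depends continuously on $z$ in total variation. It integrates $\exp(|x|^{1/11})$, because $b_k=e^{-c\sqrt k}$ and $5/11<1/2$.

Let $\mu_k^z$ consist of the atom at $0$ and the levels up to $k$, with $\mu_{-1}^z=w_*\delta_0$. Set
$$
\Delta_k=\mathcal E_{\mu_k^z}-\mathcal E_{\mu_{k-1}^z}-\sum_{v\in\Lambda_k}w_{k,v}(z)\,\mathcal E_k(\cdot-v).
$$
Apply Lemma 1 to $\mu_{k-1}^z$ and the separate pieces of level $k$, mirror images included. It gives
$$
0\le\Delta_k(u)\le5\exp(-e^un_k^2/16).
$$
All atoms of $\mu_k^z$ have mass at least $e^{-C\sqrt{n_k}}$. By Lemma 2, $\Delta_k$ is therefore negligible at level $k$, uniformly in $z$.

Now sum over $k$. We have $\mathcal E_{\mu_{-1}^z}=0$, and $\mathcal E_{\mu_k^z}\to\mathcal E_{\mu^z}$ by Lemma 1. Hence, on $O$,
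$$
\mathcal E_{\mu^z}(u)=c_0+k_0^{-2}\sum_{k\ge0}b_k\operatorname{Re}\big(z_k\widehat{\mathcal E}_k(\xi_k)e^{-i\xi_ku}\big)+\mathcal R_z(u), \tag{23}
$$
where $c_0=k_0^{-2}\sum_kb_k\widehat{\mathcal E}_k(0)>0$ and
$$
\mathcal R_z=\sum_k\Delta_k+k_0^{-2}\sum_kb_k\big(r_{k,0}+\operatorname{Re}(z_kr_{k,\xi_k})\big).
$$
By (22), $\|\mathcal R_z\|_\theta\le Ce^{-k_0/4}$ for all $z\in\mathcal Z$.

d) Finally, put $\varepsilon=k_0^{-3}$. Given a real $g$ with $\|g\|_\theta\le1$, define
$$
T(z)_k=\frac{k_0^2\;\alpha_k(\varepsilon g-\mathcal R_z)}{b_k\,\widehat{\mathcal E}_k(\xi_k)} .
$$
By Lemma 3, the denominator has modulus at least $ce^{-\beta'\sqrt{\xi_k}}$. So (21) gives
$$
|T(z)_k|\le Ck_0^2\big(k_0^{-3}+e^{-k_0/4}\big)\le1/2
$$
once $k_0$ is large. This choice of $k_0$ does not depend on $g$. Thus $T$ maps $\mathcal Z$ into itself.

By (23) and Lemma 1, $\mathcal R_z(u)$ is continuous in $z$ for each $u$. It is also uniformly bounded. So each Fourier coefficient $\alpha_k(\mathcal R_z)$ is continuous in $z$, and $T$ is continuous.

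The Schauder–Tychonoff theorem provides a fixed point $z$. For this $z$, (21) and (23) give
$$
\mathcal E_{\mu^z}=c_0+\chi\,(\varepsilon g-\mathcal R_z)+\mathcal R_z\qquad\text{on }O .
$$
Since $\chi=1$ on $K$, this is (7). ∎
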